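\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Ub}{\mathbb{U}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Sh}{\hat{\mathcal{S}}}
\newcommand{\eb}{\boldsymbol{e}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\tr}{tr}

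\title{A Pathwise Proof of Moderate Deviation Principles\\ for Weakly Interacting Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short common proof is given of the two moderate deviation principles of Budhiraja and Wu for empirical measure processes, one for interacting diffusions and one for interacting jump processes on a countable state space. In both models the centered empirical measure equals, path by path, a fixed linear function of its martingale part up to an error of higher order. The theorems then follow from the G\"artner--Ellis theorem in finite dimensions. No controlled system, coupling or tightness argument is needed. For diffusions the proof gives the result in a stronger topology under weaker assumptions, and for jump processes it removes one assumption on the rates.

\medskip
\noindent{\bf AMS subject classifications:} 60F10, 60K35, 60G44, 60J60.

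\noindent{\bf Keywords:} moderate deviations, mean field interaction, empirical measures, Hilbert space valued martingales, energy estimates, Schwartz distributions.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X_1^m,\dots,X_m^m$ be the trajectories of $m$ particles which are driven by independent noises and interact through their empirical measure $\mu^m(t)\doteq\frac1m\sum_{i=1}^m\delta_{X_i^m(t)}$. Under mild assumptions $\mu^m$ converges to a deterministic limit $\mu$ (see Sznitman~\cite{Sz}). The fluctuations of order $m^{-1/2}$ have been studied by Hitsuda and Mitoma~\cite{HM}, Fernandez and M\'el\'eard~\cite{FM} and Kurtz and Xiong~\cite{KX}, among others, and the deviations of order one by Dawson and G\"artner~\cite{DG}. For the scales in between, fix positive numbers $a(m)$ with
\begin{equation}\label{eq:a}
a(m)\to0,\qquad a(m)\sqrt m\to\infty .
\end{equation}
A moderate deviation principle (MDP) for $\mu^m$ is a large deviation principle (LDP) with speed $a^2(m)$ for $a(m)\sqrt m(\mu^m-\mu)$.

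Budhiraja and Wu~\cite{BW} proved an MDP for two models. The first consists of diffusions with interaction in both coefficients and possibly degenerate noise. The second consists of pure jump processes on $\N$. Their two proofs are separate. Each starts from a variational representation and analyzes the weak limits of controlled particle systems, in the jump case through the criterion of~\cite{BDG}. Bezemek and Spiliopoulos~\cite{BS} extended the diffusion result to multiscale systems by the same method. Exponential martingales and changes of measure were used by Xue~\cite{Xue} for density dependent chains in finite dimensions, and by Gao, Gao and Zhu~\cite{GGZ} for mean field Hawkes processes. For discrete time models see Del Moral, Hu and Wu~\cite{DHW}.

In this work both theorems of~\cite{BW} are derived from one inequality. Let $M^m$ be the martingale part of $\mu^m$, and let $\Phi$ be the solution map of the limit equation linearized around $\mu$. In suitable Hilbert norms, and apart from a term due to the initial condition,
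\begin{equation}\label{eq:key}
\sup_{t\le T}\|\mu^m(t)-\mu(t)-(\Phi M^m)(t)\|\le c\,\sup_{t\le T}\|M^m(t)\|^{3/2}\quad\text{a.s.},
\end{equation}
where $c$ is a deterministic constant. The right side is invisible on the moderate deviation scale, so only a martingale has to be studied. Its covariance converges superexponentially fast, again by \eqref{eq:key}, and a finite rank approximation gives the upper bound, the lower bound and the compactness of level sets together.

For jump processes \eqref{eq:key} is a consequence of Gronwall's lemma. For diffusions the nonlinear term loses two derivatives, and a direct Gronwall argument does not close. We use instead that $\mu^m-\mu$ solves exactly a \emph{linear} equation, forced by $M^m$, whose coefficients are random but have deterministic bounds. Subtracting $M^m$ leaves an absolutely continuous path, to which a deterministic energy estimate applies. One application bounds $\mu^m-\mu$ by $M^m$, and a second gives \eqref{eq:key}. This replaces the coupling with independent particles, the term by term remainder estimates, the tightness in distribution spaces and the construction of nearly optimal controls in~\cite{BW}. In the jump case the discontinuous coefficient of the Poisson representation, which requires special estimates in~\cite{BW}, plays no part in the argument.

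The individual tools are not new. Bounding a centered process by its martingale part goes back, in finite dimensions, to Kurtz~\cite{Ku}; it also appears in \cite{Xue,GGZ}. The equation for the empirical measure is treated directly, in mild form, by Bechtold and Coppini~\cite{BC} to obtain a law of large numbers. The linear equation with random coefficients is familiar from central limit theorems~\cite{FM,KX}. The energy inequality is the classical one for degenerate parabolic equations~\cite{Ro,KX}, and a version of it serves in~\cite{BW} to prove uniqueness and compactness of level sets. Our computation of Laplace transforms follows the method of Puhalskii~\cite{Pu} and Dembo~\cite{De}. Lemma~\ref{lem:exp} is a dimension free bound of the kind found in~\cite{KS,Pi}, proved with a test function as in~\cite{CM}. We give proofs of all of these in the form needed, and use no result of~\cite{BW}.

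Sections~\ref{sec:dif} and~\ref{sec:jump} state the two theorems. Section~\ref{sec:crit} shows that \eqref{eq:key} implies an MDP. The hypotheses of this criterion are checked for diffusions in Section~\ref{sec:difpf} and for jump processes in Section~\ref{sec:jumppf}.

\subsection{Some notations and definitions}

The time horizon $T<\infty$ is fixed. For a separable Hilbert space $E$, the space $\Cb([0,T]:E)$ of continuous paths has the uniform topology, and $\|f\|_*\doteq\sup_{t\le T}\|f(t)\|$. The space $\Db([0,T]:E)$ of right continuous paths with left limits has the usual complete Skorokhod metric, which is dominated by the uniform distance. We write $\Pc(\R)$ for the probability measures on $\R$ with the weak topology, $\lan\xi,\phi\ran$ for the action of a measure or distribution on a function, and $(\cdot,\cdot)$ for inner products. For a function on $\R$, let $|\phi|_k\doteq\sum_{j\le k}\sup_x|\phi^{(j)}(x)|$. The letter $\kappa$ stands for finite deterministic constants that do not depend on $m$ and may change from line to line.

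Martingales have right continuous paths with left limits. If $U$ is a square integrable martingale in a Hilbert space with $U(0)=0$, then $\lan U\ran$ is the predictable compensator of $\|U\|^2$, $U^c$ is the continuous martingale part, and $[U]\doteq\lan U^c\ran+\sum\|\Delta U\|^2$. The process $[U]-\lan U\ran$ is a martingale. See~\cite{Me} for these notions and for It\^o's formula.

A \emph{rate function} on a Polish space is a map $I$ into $[0,\infty]$ with compact level sets. We use the following textbook facts. The speed is always $a^2(m)$.
\begin{itemize}
\item[(F1)] A sequence $\{V^m\}$ satisfies the LDP with a rate function $I$ if and only if
\[
\lim_{m\to\infty}-a^2(m)\log\E\exp\{-F(V^m)/a^2(m)\}=\inf_x\{F(x)+I(x)\}
\]
for all bounded continuous $F$. It suffices to check this for bounded Lipschitz $F$ \cite[Section 1.2]{DE}.
\item[(F2)] (G\"artner--Ellis.) If $V^m$ takes values in $\R^d$ and $a^2(m)\log\E\exp\{(z,V^m)/a^2(m)\}\to\Lambda(z)$ for all $z$, with $\Lambda$ finite and differentiable, then $\{V^m\}$ satisfies the LDP with rate function the Legendre transform $\Lambda^*$ \cite[Theorem 2.3.6]{DZ}.
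\item[(F3)] The rate function in an LDP is unique, and an LDP restricts to any closed subset in which all the random variables lie \cite[Lemmas 4.1.4 and 4.1.5]{DZ}.
\end{itemize}
Real random variables $\zeta_m$ are called \emph{negligible} if $a^2(m)\log\Pb(|\zeta_m|>\eps)\to-\infty$ for every $\eps>0$.

\section{The diffusion case}\label{sec:dif}

Given $\alpha,\beta\colon\R^2\to\R$ and $\theta\in\Pc(\R)$, put $\sigma(x,\theta)\doteq\int\alpha(x,y)\,\theta(dy)$ and $b(x,\theta)\doteq\int\beta(x,y)\,\theta(dy)$. With independent Brownian motions $W_i$, the particles solve
\[
X_i^m(t)=x_0+\int_0^t\sigma(X_i^m(s),\mu^m(s))\,dW_i(s)+\int_0^tb(X_i^m(s),\mu^m(s))\,ds,\quad i=1,\dots,m.
\]
The limit $\mu(t)=\mu_t$ is the law of $\bar X(t)$, where
\[
\bar X(t)=x_0+\int_0^t\sigma(\bar X(s),\mu(s))\,dW_1(s)+\int_0^tb(\bar X(s),\mu(s))\,ds .
\]
We study $Y^m\doteq a(m)\sqrt m(\mu^m-\mu)$.

Let $\Sc$ be the Schwartz space on $\R$, let $\Sc_n$ be its completion in the norm given by
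\[
\|\phi\|_n^2\doteq\sum_{k\le n}\int_\R(1+x^2)^{2n}\phi^{(k)}(x)^2\,dx,
\]
and let $\Sc_{-n}$ be the dual of $\Sc_n$. Fix an integer $v\ge6$ and put $w\doteq v+2$.

\begin{condition}\label{cond:dif}
The functions $\alpha$ and $\beta$ are of class $C^w$, and

(a) $\sup_y\big(|\alpha(\cdot,y)|_w+|\beta(\cdot,y)|_w\big)<\infty$;

(b) $\sup_x\big(\|\alpha(x,\cdot)\|_w+\|\beta(x,\cdot)\|_w\big)<\infty$.
\end{condition}

In particular $\alpha$ and $\beta$ are bounded and Lipschitz, so both equations above are well posed~\cite{Sz}. The linearized generator is
\begin{equation}\label{eq:L}
\begin{aligned}
(L(s)\phi)(x)&\doteq b(x,\mu(s))\phi'(x)+\tfrac12\sigma^2(x,\mu(s))\phi''(x)\\
&\quad+\int_\R\big[\phi'(y)\beta(y,x)+\phi''(y)\sigma(y,\mu(s))\alpha(y,x)\big]\,\mu_s(dy).
\end{aligned}
\end{equation}
Let $\bar\nu(dx\,ds)\doteq\mu_s(dx)\,ds$. Let $\Pc_\infty$ be the set of measures $\nu(dy\,dx\,ds)$ on $\R^2\times[0,T]$ that have $(x,s)$-marginal $\bar\nu$ and satisfy $\int y^2\,d\nu<\infty$. For $\eta\in\Cb([0,T]:\Sc_{-v})$, let $\mathcal T(\eta)$ consist of those $\nu\in\Pc_\infty$ for which
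\begin{equation}\label{eq:char}
\lan\eta(t),\phi\ran=\int_0^t\lan\eta(s),L(s)\phi\ran\,ds+\int_{\R^2\times[0,t]}\phi'(x)\sigma(x,\mu(s))\,y\,\nu(dy\,dx\,ds)
\end{equation}
for all $\phi\in\Sc$ and $t\le T$. Here $L(s)\phi\in\Sc_v$ by Lemma~\ref{lem:op}(a) below. Define
\begin{equation}\label{eq:I}
I(\eta)\doteq\inf_{\nu\in\mathcal T(\eta)}\frac12\int y^2\,d\nu,
\end{equation}
with $\inf\emptyset=\infty$, and set $I(\eta)\doteq\infty$ for paths outside $\Cb([0,T]:\Sc_{-v})$.

\begin{theorem}\label{thm:dif}
Assume Condition~\ref{cond:dif}. For every integer $\rho\ge v$, the sequence $\{Y^m\}$ satisfies the LDP in $\Cb([0,T]:\Sc_{-\rho})$ with speed $a^2(m)$ and rate function $I$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{BW}. There $v$ is chosen so that some integer lies strictly between $4$ and $v$, whence $v\ge6$. Moreover $\rho>v+2$, and Condition~\ref{cond:dif} is assumed with $\rho+2$ in place of $w$, along with bounded derivatives up to order two on $\R^2$. Theorem~\ref{thm:dif} allows $\rho=v$. In particular the level sets of $I$ are compact already in $\Cb([0,T]:\Sc_{-v})$, a point left unresolved in \cite[Section 4.5]{BW}.
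\end{remark}

\section{The pure jump case}\label{sec:jump}

\subsection{Model}

Let $\eb_1,\eb_2,\dots$ be the standard basis of $l_2$, and let $\Sh\subset l_2$ be the set of probability vectors. For each $q\in\Sh$ let $\Gamma(q)$ be a rate matrix on $\N$, so that $\Gamma_{ij}(q)\ge0$ for $i\ne j$ and $\Gamma_{ii}(q)=-\sum_{j\ne i}\Gamma_{ij}(q)$. The particles start at deterministic points of $\N$, and a particle at $i$ moves to $j$ at rate $\Gamma_{ij}(\mu^m(t-))$. Thus $\mu^m$ is a Markov chain in $\Sh$ which jumps from $q$ to $q+(\eb_j-\eb_i)/m$ at rate $m\,r_{ij}(q)$. Its rates and drift are given by
\[
r_{ij}(q)\doteq q_i\Gamma_{ij}(q)\quad(i\ne j),\qquad b(q)\doteq\sum_{i\ne j}r_{ij}(q)(\eb_j-\eb_i).
\]
In the next condition $\|\cdot\|$ is the norm of $l_2$, and $q,\tilde q$ range over $\Sh$.

\begin{condition}\label{cond:jump}
There are finite constants $L_\Gamma$ and $c_b$ such that:

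(a) $\|\Gamma\|_\infty\doteq\sup_q\sup_i|\Gamma_{ii}(q)|<\infty$;

(b) $\sup_i\sum_{j\ne i}|\Gamma_{ij}(\tilde q)-\Gamma_{ij}(q)|\le L_\Gamma\|\tilde q-q\|$;

(c) $\|b(\tilde q)-b(q)-Db(q)[\tilde q-q]\|\le c_b\|\tilde q-q\|^2$ for some linear operators $Db(q)$ on $l_2$ of norm at most $c_b$;

(d) $a(m)\sqrt m\,\|\mu^m(0)-p(0)\|\to0$ for some $p(0)\in\Sh$.
\end{condition}

Let $p\colon[0,T]\to\Sh$ be the solution of $p(t)=p(0)+\int_0^tb(p(s))\,ds$ (see Section~\ref{sec:jumppf}), and put $Z^m\doteq a(m)\sqrt m(\mu^m-p)$.

\subsection{Moderate deviation principle}

For $\eta\in\Db([0,T]:l_2)$, let $I(\eta)$ be the infimum of $\frac12\sum_{i\ne j}\int_0^Tu_{ij}^2(s)\,ds$ over the families $\{u_{ij}\}$ for which this sum is finite and
\begin{equation}\label{eq:u}
\eta(t)=\int_0^tDb(p(s))[\eta(s)]\,ds+\int_0^t\sum_{i\ne j}(\eb_j-\eb_i)\sqrt{r_{ij}(p(s))}\,u_{ij}(s)\,ds,\quad t\le T.
\end{equation}
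A second expression is used in~\cite{BW}. For $i\ne j$, the rectangles
\[
A_{ij}(q)\doteq(i-1,i]\times\big((j-1)\|\Gamma\|_\infty,\ (j-1)\|\Gamma\|_\infty+r_{ij}(q)\big]
\]
are disjoint and have areas $r_{ij}(q)$. Put $G(q,y)\doteq\sum_{i\ne j}(\eb_j-\eb_i)\one_{A_{ij}(q)}(y)$, and let $\lambda$ be Lebesgue measure on $[0,T]\times\R_+^2$. Let $\bar I(\eta)$ be the infimum of $\frac12\|\psi\|_{L^2(\lambda)}^2$ over the $\psi\in L^2(\lambda)$ with
\begin{equation}\label{eq:psi}
\eta(t)=\int_0^tDb(p(s))[\eta(s)]\,ds+\int_{[0,t]\times\R_+^2}G(p(s),y)\psi(s,y)\,\lambda(ds\,dy),\quad t\le T.
\end{equation}

\begin{theorem}\label{thm:jump}
Assume Condition~\ref{cond:jump}. Then $I=\bar I$, and $\{Z^m\}$ satisfies the LDP in $\Db([0,T]:l_2)$ with speed $a^2(m)$ and this rate function.
\end{theorem}

\begin{remark}
This contains \cite[Theorems 3.2 and 3.3]{BW}, where it is also assumed that $\sup_q\sup_j\sum_i|\Gamma_{ij}(q)|<\infty$.
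\end{remark}

\section{A criterion for moderate deviations}\label{sec:crit}

Let $H$ and $E$ be separable Hilbert spaces and let $\Sb\subset E$. Let $\mu^m$ be adapted $\Sb$-valued processes with paths in $\Db([0,T]:E)$, and let $\mu\colon[0,T]\to\Sb$ be continuous and deterministic. Let $M^m$ be square integrable $H$-valued martingales with $M^m(0)=0$.

\begin{condition}\label{cond:crit}
For some $c\in(0,\infty)$ the following hold.

(a) The jumps of $M^m$ have norm at most $c/m$, and
\[
\lan(M^m,h)\ran_t=\frac1m\int_0^t(Q(\mu^m(s))h,h)\,ds,\qquad h\in H.
\]
Here the $Q(\theta)$, $\theta\in\Sb$, are nonnegative symmetric operators on $H$ with $\tr Q(\theta)\le c$, and the functions $\tr Q(\cdot)$ and $(Q(\cdot)h,h)$ are continuous on $\Sb$.

(b) There are a measurable space $\Ub$, a $\sigma$-finite measure $\gamma$ on $[0,T]\times\Ub$, and a square integrable function $\Sigma\colon[0,T]\times\Ub\to H$ such that
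\[
\int_{[0,t]\times\Ub}(\Sigma,h)^2\,d\gamma=\int_0^t(Q(\mu(s))h,h)\,ds,\qquad h\in H,\ t\le T.
\]

(c) There are a linear map $\Phi\colon\Db([0,T]:H)\to\Db([0,T]:E)$ with $\|\Phi f\|_*\le c\|f\|_*$, and numbers $\eps_m\ge0$ with $a(m)\sqrt m\,\eps_m\to0$, such that
\[
\|\mu^m-\mu-\Phi M^m\|_*\le\eps_m+c\|M^m\|_*^{3/2}\quad\text{a.s.}
\]
\end{condition}

For $g\in L^2(\gamma)$ put $(Kg)(t)\doteq\int_{[0,t]\times\Ub}\Sigma\,g\,d\gamma$. By (a), (b) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:K}
(Kg)(0)=0,\qquad\|(Kg)(t)-(Kg)(s)\|\le\sqrt{c|t-s|}\,\|g\|.
\end{equation}

\begin{theorem}\label{thm:crit}
Under Condition~\ref{cond:crit}, the processes $\Xi^m\doteq a(m)\sqrt m(\mu^m-\mu)$ satisfy the LDP in $\Db([0,T]:E)$ with speed $a^2(m)$ and rate function
\[
\Ic(\eta)\doteq\inf\big\{\tfrac12\|g\|^2:\ g\in L^2(\gamma),\ \Phi Kg=\eta\big\}.
\]
\end{theorem}

In the rest of this section $a$ stands for $a(m)$. We need one tail bound.

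\begin{lemma}\label{lem:exp}
Let $U^m$ be square integrable $H$-valued martingales with $U^m(0)=0$ and $\lan U^m\ran$ continuous. Suppose that their jumps are bounded in norm by constants which are $o(a^2)$. Then for $r,V>0$,
\[
\limsup_{m\to\infty}a^2\log\Pb\big(\|U^m\|_*>r,\ \lan U^m\ran_T\le a^2V\big)\le-\frac{r^2}{12V}.
\]
\end{lemma}

\begin{proof}
Put $\ell\doteq r/(6Va^2)$ and $U\doteq U^m$. Take $m$ so large that $\ell\|\Delta U\|\le1$. The first and second derivatives of $x\mapsto(1+\ell^2\|x\|^2)^{1/2}$ have norms at most $\ell$ and $\ell^2$. Its exponential $\Psi$ therefore satisfies
\[
D^2\Psi(x+y)[h,h]\le2\ell^2\Psi(x+y)\|h\|^2\le6\ell^2\Psi(x)\|h\|^2\qquad\text{if }\ell\|y\|\le1 .
\]
By Taylor's formula, the second order and jump terms in It\^o's formula for $d\Psi(U(t))$ add up to at most $3\ell^2\Psi(U(t-))\,d[U]_t$. As $[U]-\lan U\ran$ is a martingale, $\Psi(U)\exp\{-3\ell^2\lan U\ran\}$ is a positive supermartingale with initial value $e$. By the maximal inequality, the probability in question is at most $\exp\{1-\ell r+3\ell^2a^2V\}=\exp\{1-r^2/(12Va^2)\}$.
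\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:crit}:}
Put $N^m\doteq a\sqrt m\,M^m$. Its jumps are at most $ca/\sqrt m$, which is $o(a^2)$ by \eqref{eq:a}, and $d\lan N^m\ran_t\le ca^2\,dt$.

\smallskip
\emph{Step 1: Reduction to the martingale.}
Lemma~\ref{lem:exp} gives
\[
\limsup_{m\to\infty}a^2\log\Pb(\|N^m\|_*>r)\le-r^2/(12cT),\qquad r>0.
\]
By Condition~\ref{cond:crit}(c),
\begin{equation}\label{eq:zeta}
\|\Xi^m-\Phi N^m\|_*\le\zeta_m\doteq a\sqrt m\,\eps_m+c\,(a\sqrt m)^{-1/2}\|N^m\|_*^{3/2}.
\end{equation}
Since $a\sqrt m\to\infty$ and $r$ is arbitrary, $\zeta_m$ is negligible. So is $\|\mu^m-\mu\|_*$, which is at most $(\zeta_m+c\|N^m\|_*)/(a\sqrt m)$. The range of $\mu$ is a compact subset of $\Sb$. Hence, for every bounded continuous $\varphi\colon\Sb\to\R$,
\begin{equation}\label{eq:lln}
\int_0^T|\varphi(\mu^m(s))-\varphi(\mu(s))|\,ds\quad\text{is negligible.}
\end{equation}

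\emph{Step 2: Finite rank approximation.}
Let $h_1,h_2,\dots$ be an orthonormal basis of $H$, and let $P_n$ be the projection on the span of $h_1,\dots,h_n$. Put $t_j\doteq jT/n$ and $(\pi_nf)(t)\doteq P_nf(t_{\lfloor nt/T\rfloor})$. Then
\begin{equation}\label{eq:split}
\|f-\pi_nf\|_*\le\|(1-P_n)f\|_*+\max_{1\le j\le n}\|f(\cdot\wedge t_j)-f(\cdot\wedge t_{j-1})\|_* .
\end{equation}
The functions $\varphi_n\doteq\tr Q-\sum_{k\le n}(Qh_k,h_k)$ are bounded and continuous, and they decrease to $0$. Thus
\[
V_n\doteq\frac{cT}n+\int_0^T\varphi_n(\mu(s))\,ds\longrightarrow0 .
\]
For $f=N^m$, the right side of \eqref{eq:split} involves $n+1$ martingales. The last $n$ have bracket at most $a^2V_n$. The first has bracket $a^2\int_0^T\varphi_n(\mu^m(s))\,ds$ at time $T$, and by \eqref{eq:lln} this exceeds $a^2V_n$ with superexponentially small probability. Lemma~\ref{lem:exp} yields
\begin{equation}\label{eq:apprN}
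\limsup_{m\to\infty}a^2\log\Pb(\|N^m-\pi_nN^m\|_*>2\eps)\le-\frac{\eps^2}{12V_n},\qquad\eps>0.
\end{equation}
For $f=Kg$ we use \eqref{eq:K} and the bound $\int\|(1-P_n)\Sigma\|^2\,d\gamma\le V_n$ to get
\begin{equation}\label{eq:apprK}
\|Kg-\pi_nKg\|_*\le2\sqrt{V_n}\,\|g\| .
\end{equation}
So $K$ is a norm limit of finite rank operators, and it maps the closed balls of the Hilbert space $L^2(\gamma)$ to compact sets for $\|\cdot\|_*$. The infimum defining $\Ic$ is attained when finite, being taken over a closed affine subspace. The level sets of $\Ic$ are therefore the images of closed balls under $\Phi K$, and $\Ic$ is a rate function.

\smallskip
\emph{Step 3: The finite dimensional LDP.}
Fix $n$ and let $Jf\doteq\big(P_n(f(t_j)-f(t_{j-1}))\big)_{j=1}^n$, an element of the Euclidean space $(P_nH)^n$. For $z=(z_1,\dots,z_n)$ in this space define the real martingale
\[
U^m(t)\doteq a^{-2}\sum_{j=1}^n\big(z_j,N^m(t\wedge t_j)-N^m(t\wedge t_{j-1})\big).
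\]
Then $U^m(T)=(z,JN^m)/a^2$, and the jumps of $U^m$ are bounded by constants $\delta_m\to0$. Put
\[
\Lambda(z)\doteq\frac12\sum_{j=1}^n\int_{t_{j-1}}^{t_j}(Q(\mu(s))z_j,z_j)\,ds=\frac12\|(JK)^*z\|^2_{L^2(\gamma)},
\]
where the equality comes from Condition~\ref{cond:crit}(b). The variable $\frac12a^2\lan U^m\ran_T$ is given by the same sum with $\mu^m$ in place of $\mu$. It is bounded by a constant, and by \eqref{eq:lln} its difference from $\Lambda(z)$ is negligible.

Let $B^m$ be the sum of $\frac12\lan(U^m)^c\ran$ and the compensator of $\sum(e^{\Delta U^m}-1-\Delta U^m)$. For $|x|\le\delta$, the number $e^x-1-x$ lies between $\frac12e^{-\delta}x^2$ and $\frac12e^{\delta}x^2$. Hence
\[
\tfrac12e^{-\delta_m}\,d\lan U^m\ran\le dB^m\le\tfrac12e^{\delta_m}\,d\lan U^m\ran .
\]
Thus $B^m$ is continuous, and $a^2B^m(T)-\Lambda(z)$ is negligible. By It\^o's formula $e^{U^m-B^m}$ is a positive local martingale. The same construction applied to $2U^m$ shows that $\E e^{2U^m(\tau)}\le e^{\kappa/a^2}$ for all stopping times $\tau\le T$. Since $B^m\ge0$, it follows that $e^{U^m-B^m}$ is a true martingale, with mean one.

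Given $\eps>0$, let $\Omega_m\doteq\{|a^2B^m(T)-\Lambda(z)|>\eps\}$ and $R_m\doteq\E[e^{U^m(T)}\one_{\Omega_m}]$. By the Cauchy--Schwarz inequality, $a^2\log R_m\to-\infty$. The expectation of $e^{U^m(T)-B^m(T)}$ over the complement of $\Omega_m$ lies between $1-R_m$ and $1$, so
\[
(1-R_m)\,e^{(\Lambda(z)-\eps)/a^2}\le\E e^{U^m(T)}\le e^{(\Lambda(z)+\eps)/a^2}+R_m .
\]
Therefore $a^2\log\E e^{U^m(T)}\to\Lambda(z)$. By (F2), $\{JN^m\}$ satisfies the LDP with rate function $\Lambda^*$. We have $\Lambda^*(x)=\inf\{\frac12\|g\|^2:JKg=x\}$, because the right side is convex and lower semicontinuous and has Legendre transform $\Lambda$. For paths with $f(0)=0$, $\Phi\pi_nf$ is a continuous function of $Jf$. So (F1) gives, for every bounded continuous $F$ on $\Db([0,T]:E)$,
\begin{equation}\label{eq:lapn}
\lim_{m\to\infty}-a^2\log\E e^{-F(\Phi\pi_nN^m)/a^2}=\inf_g\big\{F(\Phi\pi_nKg)+\tfrac12\|g\|^2\big\}.
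\end{equation}

\emph{Step 4: Removing the approximation.}
Let $F$ be bounded and Lipschitz with constant $L_F$, and let $\eps>0$. By \eqref{eq:zeta} and \eqref{eq:apprN}, for each large $n$ and all sufficiently large $m$,
\[
|F(\Xi^m)-F(\Phi\pi_nN^m)|\le\eps'\doteq L_F(1+2c)\eps
\]
outside an event of probability at most $e^{-2\|F\|_\infty/a^2}$. Both $\E e^{-F(\Xi^m)/a^2}$ and $\E e^{-F(\Phi\pi_nN^m)/a^2}$ are at least $e^{-\|F\|_\infty/a^2}$, and the exceptional event contributes no more than this amount to either. Hence each expectation is at most $1+e^{\eps'/a^2}$ times the other.

The infimum in \eqref{eq:lapn}, with or without $\pi_n$, may be restricted to $\|g\|^2\le4\|F\|_\infty$. On this set $F(\Phi\pi_nKg)\to F(\Phi Kg)$ uniformly, by \eqref{eq:apprK}. Letting $m\to\infty$, then $n\to\infty$, and then $\eps\to0$, we obtain
\[
\lim_{m\to\infty}-a^2\log\E e^{-F(\Xi^m)/a^2}=\inf_g\big\{F(\Phi Kg)+\tfrac12\|g\|^2\big\}=\inf_\eta\{F(\eta)+\Ic(\eta)\}.
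\]
An application of (F1) finishes the proof. \qed

\section{Proofs for the diffusion case}\label{sec:difpf}

Condition~\ref{cond:dif} is in force in this section.

\subsection{The linear equation}

It is convenient to use one weight for all orders of smoothness. Let $\chi(x)\doteq(1+x^2)^v$. For $k\ge0$ let $H_k$ be the completion of $\Sc$ in the norm given by
\[
\|\phi\|_{(k)}^2\doteq\sum_{j\le k}\int_\R\big((\chi\phi)^{(j)}\big)^2\,dx,
\]
and let $H_{-k}$ be its dual, with norm $\|\cdot\|_{(-k)}$. Inner products are written $(\cdot,\cdot)_{(k)}$ and supremum norms of paths $\|\cdot\|_{*,(k)}$. The functions $\chi^{(j)}/\chi$ and $\chi\cdot(1/\chi)^{(j)}$ are bounded, together with all their derivatives. Consequently $H_{\pm v}=\Sc_{\pm v}$ with equivalent norms. For the same reason, Sobolev's inequality and Condition~\ref{cond:dif}(b) give
\begin{equation}\label{eq:sob}
|\phi|_k\le\kappa\|\phi\|_{(k+1)},\qquad\sup_x\big(\|\alpha(x,\cdot)\|_{(w)}+\|\beta(x,\cdot)\|_{(w)}\big)<\infty .
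\end{equation}
In terms of the unitary Fourier transform $\mathcal F$ and $s_k(z)\doteq\sum_{j\le k}z^{2j}$,
\begin{equation}\label{eq:fourier}
\|\phi\|_{(k)}^2=\int s_k\,|\mathcal F(\chi\phi)|^2\,dz,\qquad\|\xi\|_{(-k)}^2=\int s_k^{-1}|\mathcal F(\xi/\chi)|^2\,dz .
\end{equation}

For $\theta,\vartheta\in\Pc(\R)$ let $A_\theta\phi\doteq b(\cdot,\theta)\phi'+\frac12\sigma^2(\cdot,\theta)\phi''$ and
\[
L_{\theta,\vartheta}\phi\doteq A_\theta\phi+\int_\R\Big[\phi'(y)\beta(y,\cdot)+\tfrac12\phi''(y)\big(\sigma(y,\theta)+\sigma(y,\vartheta)\big)\alpha(y,\cdot)\Big]\,\vartheta(dy).
\]
Then $L(s)=L_{\mu(s),\mu(s)}$. Factoring $\sigma^2(\cdot,\theta)-\sigma^2(\cdot,\vartheta)$ gives the exact identity
\begin{equation}\label{eq:exact}
\lan\theta,A_\theta\phi\ran-\lan\vartheta,A_\vartheta\phi\ran=\lan\theta-\vartheta,A_\theta\phi\ran+\lan\vartheta,(A_\theta-A_\vartheta)\phi\ran=\lan\theta-\vartheta,L_{\theta,\vartheta}\phi\ran .
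\end{equation}

\begin{lemma}\label{lem:op}
The following bounds hold with $\kappa$ independent of $\theta,\vartheta\in\Pc(\R)$.

(a) For $2\le k\le w$, $\|L_{\theta,\vartheta}\phi\|_{(k)}\le\kappa\|\phi\|_{(k+2)}$. Hence the adjoint $L_{\theta,\vartheta}^*\colon H_{-k}\to H_{-k-2}$ has norm at most $\kappa$.

(b) For $4\le k\le w$ and $\xi\in H_{2-k}$, $(\xi,L_{\theta,\vartheta}^*\xi)_{(-k)}\le\kappa\|\xi\|_{(-k)}^2$.

(c) $\|(L_{\theta,\vartheta}^*-L_{\vartheta,\vartheta}^*)(\theta-\vartheta)\|_{(-6)}\le\kappa\|\theta-\vartheta\|_{(-4)}^{3/2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:sob}, the integral term in $L_{\theta,\vartheta}\phi$ has $H_w$-norm at most $\kappa\|\phi\|_{(3)}$. With $u\doteq\chi\phi$, the other term satisfies
\[
\chi A_\theta\phi=c_2u''+c_1u'+c_0u,\qquad c_2=\tfrac12\sigma^2(\cdot,\theta)\ge0,
\]
where $|c_0|_w+|c_1|_w+|c_2|_w\le\kappa$ by Condition~\ref{cond:dif}(a). Part (a) follows from Leibniz' rule.

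For (b), let $\phi\in H_k$ be the Riesz representative of $\xi\in H_{-k}$, so that $\mathcal F(\chi\phi)=s_k^{-1}\mathcal F(\xi/\chi)$. Since $\xi\in H_{2-k}$, \eqref{eq:fourier} shows that $\phi\in H_{k+2}$. Also $\|\phi\|_{(k)}=\|\xi\|_{(-k)}$ and
\[
(\xi,L_{\theta,\vartheta}^*\xi)_{(-k)}=\lan\xi,L_{\theta,\vartheta}\phi\ran=(\phi,L_{\theta,\vartheta}\phi)_{(k)} .
\]
The integral term of $L_{\theta,\vartheta}$ contributes at most $\kappa\|\phi\|_{(k)}^2$. For $j\le k$ write $y\doteq u^{(j)}$ and $d\doteq jc_2'+c_1$. Then $(\chi A_\theta\phi)^{(j)}$ equals $c_2y''+dy'$ plus a function of $L^2$-norm at most $\kappa\|\phi\|_{(k)}$. Integration by parts gives
\[
\int y\,(c_2y''+dy')=-\int c_2(y')^2+\frac12\int(c_2''-d')\,y^2\le\kappa\|\phi\|_{(k)}^2 .
\]
Summing over $j$ proves (b).

For (c), put $f_1\doteq b(\cdot,\theta)-b(\cdot,\vartheta)$ and $f_2\doteq\sigma(\cdot,\theta)-\sigma(\cdot,\vartheta)$. Then
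\[
(L_{\theta,\vartheta}-L_{\vartheta,\vartheta})\phi=f_1\phi'+\tfrac12f_2\big(\sigma(\cdot,\theta)+\sigma(\cdot,\vartheta)\big)\phi''+\tfrac12\int\phi''(y)f_2(y)\alpha(y,\cdot)\,\vartheta(dy),
\]
and this has $H_4$-norm at most $\kappa(|f_1|_4+|f_2|_4)\|\phi\|_{(6)}$. By \eqref{eq:sob}, $|f_i|_0\le\kappa\|\theta-\vartheta\|_{(-4)}$. Since $w\ge8$, also $|f_i|_8\le\kappa$. The Landau--Kolmogorov inequality~\cite{Ko} states that $\|f^{(j)}\|_\infty^2\le C_j\|f\|_\infty\|f^{(2j)}\|_\infty$ for functions on $\R$ with $|f|_{2j}<\infty$. Used for $j\le4$, it gives $|f_i|_4\le\kappa\|\theta-\vartheta\|_{(-4)}^{1/2}$, and (c) follows by duality.
\end{proof}

In the next lemma $\theta\colon[0,T]\to\Pc(\R)$ is any continuous path and $L_s\doteq L_{\theta(s),\mu(s)}$. Consider the equation
\begin{equation}\label{eq:lin}
\xi(t)=\int_0^t\big(L_s^*\xi(s)+r(s)\big)\,ds,\qquad t\le T.
\end{equation}
Integrals are Bochner integrals. The spaces are separable, so measurability can be checked against test functions.

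\begin{lemma}\label{lem:energy}
The following hold with $\kappa$ independent of the path $\theta$.

(a) Let $4\le k\le w$. If $\xi\colon[0,T]\to H_{2-k}$ and $r\colon[0,T]\to H_{-k}$ are bounded and measurable and satisfy \eqref{eq:lin} in $H_{-k}$, then $\|\xi\|_{*,(-k)}\le\kappa\|r\|_{*,(-k)}$.

(b) For each bounded measurable $r\colon[0,T]\to H_{-4}$, exactly one bounded measurable $\xi\colon[0,T]\to H_{-4}$ satisfies \eqref{eq:lin} in $H_{-6}$. Moreover $\|\xi\|_{*,(-4)}\le\kappa\|r\|_{*,(-4)}$.
\end{lemma}

\begin{proof}
(a) The path $\xi$ is absolutely continuous in $H_{-k}$. By Lemma~\ref{lem:op}(b), for a.e.\ $t$,
\[
\frac d{dt}\|\xi\|_{(-k)}^2=2(\xi,L_t^*\xi+r)_{(-k)}\le\kappa\|\xi\|_{(-k)}^2+\|r\|_{(-k)}^2 .
\]
Gronwall's lemma gives the bound.

(b) Uniqueness follows from (a) with $k=6$. For existence, define the frequency cutoff $\Pi_n\xi\doteq\chi\,\mathcal F^{-1}\big(\one_{[-n,n]}\mathcal F(\xi/\chi)\big)$. By \eqref{eq:fourier}, in each $H_{-k}$ the $\Pi_n$ are orthogonal projections that converge strongly to the identity, and $\Pi_n$ is bounded from $H_{-4}$ to $H_{-2}$. The equation
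\[
\xi_n(t)=\int_0^t\Pi_n\big(L_s^*\xi_n(s)+r(s)\big)\,ds
\]
is thus a linear equation with bounded coefficients in $H_{-2}$, and has a solution there. Since $\Pi_n\xi_n=\xi_n$, the computation in (a) applies with $k=4$ and gives $\|\xi_n\|_{*,(-4)}\le\kappa\|r\|_{*,(-4)}$ for all $n$.

Along a subsequence, $\xi_n$ converges weakly in $L^2([0,T]:H_{-4})$ to some $\tilde\xi$. The integrands above then converge weakly in $L^2([0,T]:H_{-6})$. So for every $t$, $\xi_n(t)$ converges weakly in $H_{-6}$ to $\xi(t)\doteq\int_0^t(L_s^*\tilde\xi(s)+r(s))\,ds$. It follows that $\xi=\tilde\xi$ a.e.\ and that $\xi(t)$ inherits the bound in $H_{-4}$ for every $t$.
\end{proof}

For $f\in\Db([0,T]:H_{-2})$, let $\xi$ be the solution given by (b) for $\theta=\mu$ and $r(s)=L^*(s)f(s)$, and put $\Phi f\doteq f+\xi$. Then $\Phi$ is a linear map into $\Db([0,T]:H_{-6})$ which takes continuous paths to continuous paths, and
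\begin{equation}\label{eq:Phi}
(\Phi f)(t)=f(t)+\int_0^tL^*(s)(\Phi f)(s)\,ds,\qquad\|\Phi f\|_{*,(-4)}\le\kappa\|f\|_{*,(-2)} .
\end{equation}

\subsection{The pathwise estimate}

Define $D_x$ by $\lan D_x,\phi\ran\doteq\phi'(x)$. By \eqref{eq:sob} and the bound $|\phi'(x)-\phi'(y)|\le\kappa|x-y|^{1/2}\|\phi\|_{(2)}$, the maps $x\mapsto\delta_x$ and $x\mapsto D_x$ are bounded and continuous from $\R$ to $H_{-2}$. Hence $\mu^m$ and $\mu$ have continuous paths in $H_{-2}$, and
\[
M^m(t)\doteq\frac1m\sum_{i=1}^m\int_0^t\sigma(X_i^m(s),\mu^m(s))\,D_{X_i^m(s)}\,dW_i(s)
\]
is a continuous square integrable martingale in $H_{-2}$.

\begin{proposition}\label{prop:path}
Almost surely, $\|\mu^m-\mu-\Phi M^m\|_{*,(-6)}\le\kappa\|M^m\|_{*,(-2)}^{3/2}$.
\end{proposition}

\begin{proof}
Put $\eta^m\doteq\mu^m-\mu$ and $L_s^m\doteq L_{\mu^m(s),\mu(s)}$. Apply It\^o's formula to $\phi(X_i^m)$ and average over $i$. Apply it also to $\phi(\bar X)$ and take expectations. Subtracting and using \eqref{eq:exact}, for $\phi$ in a countable subset of $\Sc$ dense in $H_4$, we find that almost surely
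\begin{equation}\label{eq:eta}
\eta^m(t)=M^m(t)+\int_0^t(L_s^m)^*\eta^m(s)\,ds\quad\text{in }H_{-4},\qquad t\le T.
\end{equation}
Fix a sample point at which this holds.

The path $\xi=\eta^m-M^m$ is bounded in $H_{-2}$ and solves \eqref{eq:lin} with $\theta=\mu^m$ and $r(s)=(L_s^m)^*M^m(s)$. Lemma~\ref{lem:energy}(a) with $k=4$ and Lemma~\ref{lem:op}(a) give
\[
\|\eta^m\|_{*,(-4)}\le\kappa\|M^m\|_{*,(-2)} .
\]
Next, by \eqref{eq:Phi} and \eqref{eq:eta}, the path $\xi=\eta^m-\Phi M^m$ is bounded in $H_{-4}$ and solves \eqref{eq:lin} with $\theta=\mu$ and $r(s)=(L_s^m-L(s))^*\eta^m(s)$. Lemma~\ref{lem:energy}(a) with $k=6$ and Lemma~\ref{lem:op}(c) give
\[
\|\eta^m-\Phi M^m\|_{*,(-6)}\le\kappa\|\eta^m\|_{*,(-4)}^{3/2}.
\]
The last two displays prove the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dif}}

We verify Condition~\ref{cond:crit} with $H=H_{-2}$, $E=\Sc_{-\rho}$ and $\Sb=\Pc(\R)$. The inclusions $H_{-6}\subset H_{-v}=\Sc_{-v}\subset\Sc_{-\rho}$ are continuous, so part (c) holds with $\eps_m=0$ by \eqref{eq:Phi} and Proposition~\ref{prop:path}. The bracket of $M^m$ has the form required in part (a), with
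\[
(Q(\theta)h,h)=\int\sigma^2(x,\theta)(D_x,h)_{(-2)}^2\,\theta(dx),\qquad\tr Q(\theta)=\int\sigma^2(x,\theta)\|D_x\|_{(-2)}^2\,\theta(dx).
\]
If probability measures $\theta_n$ converge in $E$ to a probability measure $\theta$, then they converge weakly. Since $\alpha$ is bounded and Lipschitz, $\sigma(\cdot,\theta_n)\to\sigma(\cdot,\theta)$ uniformly. Both integrals are therefore bounded continuous functions of $\theta$. Part (b) holds with $\Ub=\R$, $\gamma=\bar\nu$ and $\Sigma(s,x)=\sigma(x,\mu(s))D_x$.

By Theorem~\ref{thm:crit} and (F3), $\{Y^m\}$ satisfies the LDP with rate function $\Ic$ in the closed subspace $\Cb([0,T]:\Sc_{-\rho})$ of $\Db([0,T]:\Sc_{-\rho})$. It remains to see that $\Ic=I$.

Equation \eqref{eq:char} depends on $\nu$ only through the conditional mean $g(x,s)$ of $y$ given $(x,s)$, and its last term equals $\lan(Kg)(t),\phi\ran$. For a given $g\in L^2(\bar\nu)$, Jensen's inequality shows that the least possible value of $\int y^2\,d\nu$ is $\|g\|^2$, attained at $\nu=\delta_{g(x,s)}(dy)\,\bar\nu(dx\,ds)$. By \eqref{eq:Phi}, $\Phi Kg$ solves \eqref{eq:char} and belongs to $\Cb([0,T]:\Sc_{-v})$. It is the only solution in that space, by Lemma~\ref{lem:energy}(a) with $k=w$ and $r=0$, since $\Sc_{-v}=H_{2-w}$. Hence $I(\eta)=\inf\{\frac12\|g\|^2:\Phi Kg=\eta\}=\Ic(\eta)$. \qed

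\section{Proofs for the pure jump case}\label{sec:jumppf}

Condition~\ref{cond:jump} is in force in this section. We first check that the objects in Theorem~\ref{thm:jump} are well defined. The set $\Sh$ has diameter $\sqrt2$ in $l_2$, so part (c) of the condition makes $b$ Lipschitz in $l_2$. By parts (a) and (b),
\begin{equation}\label{eq:rates}
\sum_{i\ne j}r_{ij}(q)\le\|\Gamma\|_\infty,\qquad\sum_{i\ne j}|r_{ij}(\tilde q)-r_{ij}(q)|\le(\|\Gamma\|_\infty+L_\Gamma)\|\tilde q-q\|_{l_1},
\end{equation}
so $b$ is Lipschitz in $l_1$ as well. With $\ell\doteq\|\Gamma\|_\infty$, the equation for $p$ is equivalent to
\[
p(t)=e^{-\ell t}p(0)+\int_0^te^{-\ell(t-s)}\big(\ell p(s)+b(p(s))\big)\,ds .
\]
For $q\in\Sh$ the vector $\ell q+b(q)$ is nonnegative and has mass $\ell$. The Picard iterates therefore stay in $\Sh$ and converge in $l_1$ to a solution, which is unique by Gronwall's lemma.

By Condition~\ref{cond:jump}(c), $Db(q)[\eb_i-q]$ is the limit as $\eps\downarrow0$, uniformly in $q$, of the continuous functions $\eps^{-1}\big(b(q+\eps(\eb_i-q))-b(q)\big)$. Hence $q\mapsto Db(q)[h]$ is continuous for $h=\eb_i-\eb_j$. These vectors span a dense subspace of $l_2$, so the same is true for every $h\in l_2$. For $f\in\Db([0,T]:l_2)$, the linear equation
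\[
\eta(t)=f(t)+\int_0^tDb(p(s))[\eta(s)]\,ds
\]
thus has a unique solution $\Phi f$ in $\Db([0,T]:l_2)$, and $\|\Phi f\|_*\le e^{c_bT}\|f\|_*$.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:jump}:}
We verify Condition~\ref{cond:crit} with $H=E=l_2$, $\Sb=\Sh$ and $\mu=p$. The chain $\mu^m$ has bounded total jump rate. By Dynkin's formula,
\[
M^m(t)\doteq\mu^m(t)-\mu^m(0)-\int_0^tb(\mu^m(s))\,ds
\]
is a bounded martingale. Its jumps have norm $\sqrt2/m$, and its bracket has the form required in part (a), with
\[
(Q(q)h,h)=\sum_{i\ne j}r_{ij}(q)(h_j-h_i)^2,\qquad\tr Q(q)=2\sum_{i\ne j}r_{ij}(q).
\]
By Scheff\'e's lemma, the $l_1$ and $l_2$ topologies agree on $\Sh$. So \eqref{eq:rates} shows that these functions are bounded and continuous, and part (a) holds.

For part (c), put $\eta^m\doteq\mu^m-p$. Since $b$ is Lipschitz, Gronwall's lemma gives $\|\eta^m\|_*\le\kappa(\|\eta^m(0)\|+\|M^m\|_*)$. Moreover
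\[
\eta^m=\Phi\Big(\eta^m(0)+M^m+\int_0^\cdot\big(b(\mu^m(s))-b(p(s))-Db(p(s))[\eta^m(s)]\big)\,ds\Big).
\]
Using Condition~\ref{cond:jump}(c) and then $\|\eta^m\|_*\le\sqrt2$, we get
\[
\|\eta^m-\Phi M^m\|_*\le\kappa\big(\|\eta^m(0)\|+\|\eta^m\|_*^2\big)\le\kappa\big(\|\eta^m(0)\|+\|M^m\|_*^{3/2}\big).
\]
In view of Condition~\ref{cond:jump}(d), this is part (c).

Part (b) can be satisfied in two ways. One may take for $\gamma$ the product of Lebesgue measure on $[0,T]$ and counting measure on $\{(i,j):i\ne j\}$, with $\Sigma(s,i,j)=\sqrt{r_{ij}(p(s))}\,(\eb_j-\eb_i)$. Then $\eta=\Phi Ku$ is equation \eqref{eq:u}, and $\Ic=I$. One may also take $\gamma=\lambda$ and $\Sigma(s,y)=G(p(s),y)$. Then $\eta=\Phi K\psi$ is equation \eqref{eq:psi}, and $\Ic=\bar I$. Theorem~\ref{thm:crit} gives the LDP for $\{Z^m\}$ with each of these rate functions, and $I=\bar I$ by (F3). \qed

\begin{thebibliography}{99}\footnotesize

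\bibitem{BC} F. Bechtold and F. Coppini. A law of large numbers for interacting diffusions via a mild formulation. arXiv:2005.05624.

\bibitem{BS} Z. W. Bezemek and K. Spiliopoulos. Moderate deviations for fully coupled multiscale weakly interacting particle systems. arXiv:2202.08403.

\bibitem{BDG} A. Budhiraja, P. Dupuis and A. Ganguly. Moderate deviation principles for stochastic differential equations with jumps. \emph{Ann. Probab.} 44 (2016), 1723--1775.

\bibitem{BW} A. Budhiraja and R. Wu. Moderate deviation principles for weakly interacting particle systems. \emph{Probab. Theory Related Fields} 168 (2017), 721--771. Numbering refers to arXiv:1510.02187.

\bibitem{CM} P.-L. Chow and J.-L. Menaldi. Exponential estimates in exit probability for some diffusion processes in Hilbert spaces. \emph{Stochastics Stochastics Rep.} 29 (1990), 377--393.

\bibitem{DG} D. A. Dawson and J. G\"artner. Large deviations from the McKean--Vlasov limit for weakly interacting diffusions. \emph{Stochastics} 20 (1987), 247--308.

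\bibitem{DHW} P. Del Moral, S. Hu and L. Wu. Moderate deviations for mean field particle models. arXiv:1204.3308.

\bibitem{De} A. Dembo. Moderate deviations for martingales with bounded jumps. \emph{Electron. Commun. Probab.} 1 (1996), 11--17.

\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.

\bibitem{DE} P. Dupuis and R. S. Ellis. \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.

\bibitem{FM} B. Fernandez and S. M\'el\'eard. A Hilbertian approach for fluctuations on the McKean--Vlasov model. \emph{Stochastic Process. Appl.} 71 (1997), 33--53.

\bibitem{GGZ} F. Gao, Y. Gao and L. Zhu. Fluctuations and moderate deviations for the mean fields of Hawkes processes. arXiv:2307.15903.

\bibitem{HM} M. Hitsuda and I. Mitoma. Tightness problem and stochastic evolution equation arising from fluctuation phenomena for interacting diffusions. \emph{J. Multivariate Anal.} 19 (1986), 311--328.

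\bibitem{KS} O. Kallenberg and R. Sztencel. Some dimension-free features of vector-valued martingales. \emph{Probab. Theory Related Fields} 88 (1991), 215--247.

\bibitem{Ko} A. N. Kolmogorov. On inequalities between the upper bounds of the successive derivatives of an arbitrary function on an infinite interval. \emph{Amer. Math. Soc. Translation} no.~4, 1949.

\bibitem{Ku} T. G. Kurtz. Strong approximation theorems for density dependent Markov chains. \emph{Stochastic Process. Appl.} 6 (1978), 223--240.

\bibitem{KX} T. G. Kurtz and J. Xiong. A stochastic evolution equation arising from the fluctuations of a class of interacting particle systems. \emph{Commun. Math. Sci.} 2 (2004), 325--358.

\bibitem{Me} M. M\'etivier. \emph{Semimartingales}. De Gruyter, 1982.

\bibitem{Pi} I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22 (1994), 1679--1706.

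\bibitem{Pu} A. Puhalskii. The method of stochastic exponentials for large deviations. \emph{Stochastic Process. Appl.} 54 (1994), 45--70.

\bibitem{Ro} B. L. Rozovskii. \emph{Stochastic Evolution Systems}. Kluwer, 1990.

\bibitem{Sz} A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\bibitem{Xue} X. Xue. Moderate deviations of density-dependent Markov chains. arXiv:1908.03762.

\end{thebibliography}

\end{document}
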